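\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Multiobject Quantum Search with General Unitary\\ Transformations:
The Optimal Expected Number of Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grover's algorithm with a general unitary transformation finds a marked object
in about $\pi/(4\sqrt p)$ iterations, provided that the initial success
probability $p$ is known. We determine the best possible expected cost when $p$
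is unknown. It is $(\kappa+o(1))/\sqrt p$ queries, where $\kappa$ is the value
of an extremal problem for entire functions and $1.0013<\kappa<1.00307$. We give
an algorithm attaining $\kappa$, a matching lower bound for all quantum
algorithms, and an explicit algorithm with three ancilla qubits whose constant is
below $1.0031$. For known $p$ we prove that the constant $(\pi+2)/8$ of Fang and
Heunen cannot be improved.
\end{abstract}

\section{Introduction}

This paper takes up the multiobject search algorithm of Chen and Sun \cite{CS}
and determines how far its cost can be reduced.

Let $\ket{w_1},\dots,\ket{w_N}$ be an orthonormal basis of a Hilbert space
$\mathcal H$. An oracle function $f$ marks $\ell$ of the objects $w_j$, and $L$
denotes the span of the marked basis states. Given a unit vector $\ket\gamma$
and a unitary operator $V$, put
\begin{equation}\label{eq:U}
U=-I_\gamma V^{-1}I_LV,\qquad I_\gamma=I-2\ket\gamma\langle\gamma|,\qquad
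I_L\ket{w_j}=(-1)^{f(w_j)}\ket{w_j},
\end{equation}
and
\begin{equation}\label{eq:p}
p=\sum_{f(w_j)=1}|\langle w_j|V\ket\gamma|^2 .
\end{equation}
Extending Grover \cite{G}, Chen and Sun showed that for small $p$ the state
$VU^m\ket\gamma$ is close to $L$ when $m\approx\pi/(4\sqrt p)$. This is also the
amplitude amplification of Brassard, H{\o}yer, Mosca and Tapp \cite{BHMT}. For a
number of queries fixed in advance the constant $\pi/4$ is optimal \cite{Z,DH}.
One must know $p$ in order to choose $m$.

When the algorithm may measure along the way and stop as soon as it succeeds, the
natural cost is the expected number of queries. Boyer, Brassard, H{\o}yer and
Tapp \cite{BBHT} used restarts to obtain about $0.69/\sqrt p$ for known $p$ and
$\frac94/\sqrt p$ for unknown $p$. A restart schedule with the constant $1.1341$
for unknown $p$ is reported in \cite{Se}. Mizel \cite{M} and
Andr\'es-Mart\'inez and Heunen \cite{AH} replaced restarts by damping, or weak
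measurement. The best constants known to us are those of Fang and Heunen
\cite{FH}, who use weak measurements. For known $p$ they reach
$(\pi+2)/8\approx0.6427$ and show that this is optimal within one family of
protocols. For unknown $p$ they analyse measurements of strength $b/t$ at step
$t$, and the numerical minimum over $b$ of their constant is about $1.01$. They
leave the optimality of this schedule open.

We settle both cases, over all quantum query algorithms. For unknown $p$ the
optimal constant is
\begin{equation}\label{eq:kappa}
\kappa=\frac12\min_{F\in\cF}\int_0^\infty F(x)\,dx ,\qquad 1.0013<\kappa<1.00307 ,
\end{equation}
where $\cF$ is the class of even entire functions of exponential type at most
$2$ which are nonnegative and nonincreasing on $[0,\infty)$ and have $F(0)=1$.
One algorithm uses at most $\kappa/\sqrt p+O(1)$ expected queries for every $V$,
$\ket\gamma$ and $L$ with $p>0$ (Theorem~\ref{thm:upper}), and no algorithm has a
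smaller constant (Theorem~\ref{thm:lower}). The numerical gain over \cite{FH} is
under one percent, and the lower bound shows that nothing more can be gained. The
same two theorems give the optimal constant for every higher moment of the number
of queries. For known $p$ we prove a lower bound that matches the loop of
\cite{FH} to within one query when $p$ is small (Theorem~\ref{thm:known}).

The minimum in \eqref{eq:kappa} is the monotone one-delta problem, posed by
Vaaler and studied in \cite{CDQS,CGO}. The numerical bounds in \eqref{eq:kappa}
come from \cite{CDQS}. We have not seen this problem connected with quantum
search before.

In the next section we fix the model. Sections 3 and 4 contain the upper and
lower bounds, and Section 5 gives an algorithm in closed form with the constant
$561\pi/1757<1.0031$.

\section{Multiobject Search with a Random Stopping Time}

A \emph{query} is one application of $I_L$, possibly controlled by a qubit.
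Checking whether a measured object is marked costs one query. Operations that do
not depend on $f$ are free. An algorithm is \emph{zero-error} if, for every $f$,
it stops only by returning a marked object. In particular it never stops when
$f\equiv0$. An algorithm that is correct only under a promise on $\ell$ becomes
zero-error at the price of one query: check its answer, and go on querying
forever if the check fails. We write $T$ for the total number of queries, and
$\|T\|_r=(\E T^r)^{1/r}$ for $r\ge1$.

For $0<p<1$ write $p=\sin^2\theta$ with $0<\theta<\pi/2$, and put
$\omega=2\theta$. Then $V\ket\gamma=\cos\theta\ket{e_0}+\sin\theta\ket{e_1}$ with
unit vectors $\ket{e_0}\perp L$ and $\ket{e_1}\in L$. On the plane of these two
vectors, $VUV^{-1}$ is the product of the reflections about $\ket{e_0}$ and
$V\ket\gamma$. This is the two-dimensional reduction of \cite{CS,BHMT}, and it
gives
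\begin{equation}\label{eq:rot}
VU^k\ket\gamma=\cos(\theta+k\omega)\ket{e_0}+\sin(\theta+k\omega)\ket{e_1},
\qquad k\in\Z .
\end{equation}
For an orthogonal projection $\Pi$ on an ancilla space, define
\begin{equation}\label{eq:W}
W_\Pi=\Pi\otimes U+(I-\Pi)\otimes U^{-1}.
\end{equation}
Since $U^{-1}=I_\gamma UI_\gamma$, we have $W_\Pi=Q(I\otimes U)Q$ with
$Q=\Pi\otimes I+(I-\Pi)\otimes I_\gamma$. Thus $W_\Pi$ costs one query and one
call to each of $V$ and $V^{-1}$. Controlling the direction of a walk in this way
is a standard device; see \cite{BMPW}.

We use three classical facts about entire functions \cite{Bo}.
\begin{itemize}
\item[(1)] If $F$ has exponential type at most $\sigma$ and $|F|\le1$ on $\R$,
then $|F(z)|\le e^{\sigma|\im z|}$.
\item[(2)] A function of type at most $2$ that is nonnegative and integrable on
$\R$ equals $|h|^2$ on $\R$, for some entire $h$ of type at most $1$.
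\item[(3)] A function of type at most $1$ in $L^2(\R)$ is the Fourier transform
of a function in $L^2[-1,1]$.
\end{itemize}
For $r\ge1$ define $\kappa_r$ by
\begin{equation}\label{eq:kr}
(2\kappa_r)^r=\inf_{F\in\cF}\ r\int_0^\infty x^{r-1}F(x)\,dx ,
\end{equation}
so that $\kappa_1=\kappa$. The following lemma is essentially contained in
\cite{CDQS,CGO}. We include a short proof.

\begin{lem}\label{lem:ext}
The infimum in \eqref{eq:kr} is attained. It equals the minimum of
\[
\mathcal R(h)=\int_\R|x|^{r+1}|h(x)|^2dx\Big/\int_\R|x|\,|h(x)|^2dx
\]
over nonzero entire $h$ of type at most $1$ with finite numerator. There is a
real even $u\in L^2[-1,1]$ such that $h(x)=\int_{-1}^1u(y)e^{ixy}dy$ satisfies
\begin{equation}\label{eq:h}
\int_0^\infty x\,h(x)^2dx=1,\qquad \int_0^\infty x^{r+1}h(x)^2dx=(2\kappa_r)^r .
\end{equation}
\end{lem}

\begin{proof}
Write $h=h_1+ih_2+h_3+ih_4$, where the $h_j$ are entire and real on $\R$, the
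first two are even and the last two are odd. Both integrals in $\mathcal R(h)$
split into sums over $j$, so some nonzero $h_j$ has
$\mathcal R(h_j)\le\mathcal R(h)$. If this $h_j$ is odd, replace it by
$h_j(x)/x$. The ratio does not increase, because reweighting a distribution by
the decreasing function $|x|^{-2}$ cannot increase the mean of $|x|^r$. Hence we
may always take $h$ real and even, with $\int_0^\infty xh^2\,dx=1$.

For such an $h$, the function $F(x)=1-\int_0^xy\,h(y)^2dy$ lies in $\cF$, and
$r\int_0^\infty x^{r-1}F\,dx=\mathcal R(h)$. So the infimum in \eqref{eq:kr} is
finite and at most $\inf\mathcal R$. By (1), Montel's theorem and Fatou's lemma,
it is attained at some $F\in\cF$, and necessarily $F(\infty)=0$. The even entire
function $-F'(x)/x$ is nonnegative and integrable on $\R$. By (2) it equals
$|h|^2$, and then $\mathcal R(h)=-\int_0^\infty x^rF'\,dx=(2\kappa_r)^r$. Make
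$h$ real and even as above, and apply (3).
\end{proof}

Rescaling gives $\kappa=\frac\pi4\mathcal A_1$, where $\mathcal A_1$ is the least
integral over $\R$ of a nonnegative, radially decreasing function of type at most
$2\pi$ with value $1$ at the origin. By \cite[Theorem 1]{CDQS},
$1.2750<\mathcal A_1<1.27714$, which yields the bounds in \eqref{eq:kappa}. We
know no closed form for $\kappa$. For $r=2$, the minimum of $\mathcal R$ is the
square of the first positive zero $2.4048\ldots$ of the Bessel function $J_0$
\cite{CGO}. Therefore $\kappa_2=1.2024\ldots$.

\section{Optimal Search Algorithm for an Unknown Number of Objects}

For a Hilbert space $E$, let $\cP_t(E)$ be the set of trigonometric polynomials
\[
c(x)=\sum_{k\in\{-t,\,-t+2,\,\dots,\,t\}}c_ke^{ikx},\qquad c_k\in E,
\]
and write $c(U)\ket\gamma=\sum_kc_k\otimes U^k\ket\gamma$. The first lemma says
that a measurement built from such polynomials can be carried out so that each
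outcome costs only its own degree. The reduction of degree in the proof is the
one used in quantum signal processing \cite{H}. Here we add one outcome at every
stage.

\begin{lem}\label{lem:real}
Let $b_t\in\cP_t(E_t)$, $t\ge1$, satisfy $\sum_t\|b_t(x)\|^2\le1$ for all real
$x$. There is a procedure, with ancilla operations depending only on the $b_t$,
that makes one query per step and whose unnormalized state on stopping at step
$t$ is $b_t(U)\ket\gamma$.
\end{lem}

\begin{proof}
Replacing $E_t$ by the span of the coefficients of $b_t$, we may assume that it
is finite-dimensional. The function $S_t=1-\sum_{s\le t}\|b_s\|^2$ is a
nonnegative trigonometric polynomial of degree at most $t$ in the variable $2x$.
Fix $n$. By the Fej\'er--Riesz theorem there is $a_n\in\cP_n(\C^{n+1})$ with
$\|a_n\|^2=S_n$.

Suppose that $t\ge1$ and that $a_t\in\cP_t(\C^{t+1})$ has $\|a_t\|^2=S_t$. Put
$c=a_t\oplus b_t$. Then $\|c\|^2=S_{t-1}$ has no term in $e^{2itx}$, which means
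that $\langle c_{-t},c_t\rangle=0$. Let $\Pi_t$ project onto the span of $c_t$,
and set
\[
\tilde c=\bigl(e^{-ix}\Pi_t+e^{ix}(I-\Pi_t)\bigr)c .
\]
The frequencies $\pm(t+1)$ drop out, so $\tilde c$ lies in $\cP_{t-1}$, and
$\|\tilde c\|^2=S_{t-1}$. Its $t$ coefficients lie in the range of some isometry
$J_t\colon\C^t\to\C^{t+1}\oplus E_t$. Writing $\tilde c=J_ta_{t-1}$, we obtain
$a_{t-1}\in\cP_{t-1}(\C^t)$ with $\|a_{t-1}\|^2=S_{t-1}$ and
\begin{equation}\label{eq:step}
a_t\oplus b_t=\bigl(e^{ix}\Pi_t+e^{-ix}(I-\Pi_t)\bigr)J_ta_{t-1}.
\end{equation}
Continue down to $a_0$, a constant of modulus one, which we absorb into $J_1$.

Now start from $\ket\gamma$. At step $t$, apply $J_t$ to the ancilla, apply
$W_{\Pi_t}$, and measure whether the ancilla lies in $\C^{t+1}$ (continue) or in
$E_t$ (stop). By \eqref{eq:step} and induction, the two branches are
$a_t(U)\ket\gamma$ and $b_t(U)\ket\gamma$ for all $t\le n$.

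The pair $(J_t,\Pi_t)$ depends on $n$, but for each $t$ it ranges over a fixed
compact set. Take a diagonal subsequence of $n\to\infty$ along which every pair
converges. The stopping polynomial at step $t$ is a continuous function of the
first $t$ pairs, so it equals $b_t$ in the limit as well.
\end{proof}

We now choose the $b_t$. The periodization below follows Bauerschmidt's
finite-range decomposition \cite{Ba}, which rests on the identity
\begin{equation}\label{eq:pf}
\sum_{n\in\Z}\frac1{(x+n\pi)^2}=\frac1{\sin^2x}.
\end{equation}
We need it for amplitudes rather than probabilities, so that the stopping state
lies close to $L$.

\begin{lem}\label{lem:proc}
Let $h$ be as in \eqref{eq:h}, and let $X$ be a random variable with density
$xh(x)^2$ on $(0,\infty)$. There is a procedure, independent of $p$, with the
following properties for every $0<p<1$.
\begin{itemize}
\item[(a)] Its number of queries $\tau$ is stochastically dominated by
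$1+X/\sin\omega$.
\item[(b)] After it stops, applying $V$ and measuring gives an unmarked object
with probability at most $8\theta^2$.
\end{itemize}
\end{lem}

\begin{proof}
Extend $u$ by zero outside $[-1,1]$. Let $E_t=L^2((t-1,t]\times[-1,1])$, with
variables $(s,\alpha)$, and define
\[
b_t(x)=i\sin x\,\sqrt{2/s}\sum_{k\equiv t-1\ (\mathrm{mod}\ 2)}
u\Bigl(\frac{k+\alpha}s\Bigr)e^{ikx}.
\]
Terms with $|k|\ge t+1$ vanish, because then $|k+\alpha|\ge t\ge s$. Each
remaining coefficient is square integrable, since
$\int u((k+\alpha)/s)^2d\alpha\le s\|u\|_2^2$. Hence $b_t\in\cP_t(E_t)$, and its
coefficients are real.

Write $b_t(x)=i\sin x\,\sqrt{2/s}\,e^{-i\alpha x}\Phi$, where
$\Phi=\sum_ku((k+\alpha)/s)e^{i(k+\alpha)x}$. The intervals $[k-1,k+1]$ tile
$\R$, so the Fourier coefficients of $\Phi$ in $\alpha$ are
\begin{equation}\label{eq:four}
\frac12\int_{-1}^1\Phi\,e^{i\pi n\alpha}d\alpha
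=(-1)^{n(t-1)}\,\frac s2\,h\bigl(s(x+n\pi)\bigr),\qquad n\in\Z .
\end{equation}
Parseval's identity gives
\begin{equation}\label{eq:bt}
\|b_t(x)\|^2=\sin^2x\sum_{n\in\Z}\int_{t-1}^ts\,h\bigl(s(x+n\pi)\bigr)^2ds .
\end{equation}
Since $\int_0^\infty s\,h(sy)^2ds=y^{-2}$ for $y\ne0$, it follows from
\eqref{eq:pf} that $\sum_t\|b_t(x)\|^2=1$ for $x\notin\pi\Z$. For $x\in\pi\Z$ the
sum is $0$. Thus Lemma~\ref{lem:real} applies. By \eqref{eq:rot}, and because the
coefficients are real,
\begin{equation}\label{eq:stop}
(I\otimes V)\,b_t(U)\ket\gamma
=\re\bigl(e^{i\theta}b_t(\omega)\bigr)\otimes\ket{e_0}
+\im\bigl(e^{i\theta}b_t(\omega)\bigr)\otimes\ket{e_1}.
\end{equation}

(a) By \eqref{eq:stop}, $\Pr[\tau=t]=\|b_t(\omega)\|^2$. By \eqref{eq:bt}, $\tau$
has the law of $\lceil X/|\omega+\nu\pi|\rceil$, where $\nu$ is independent of
$X$ and $\Pr[\nu=n]=\sin^2\omega/(\omega+n\pi)^2$. It remains to note that
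$|\omega+n\pi|\ge\sin\omega$ for every $n$.

(b) At $x=\omega$, split $\Phi=\Phi_0+\Phi_1$, where $\Phi_0=\frac s2h(s\omega)$
is the term $n=0$ of \eqref{eq:four}. Since $\Phi_0$ is real,
\[
\bigl|\re\bigl(e^{i\theta}b_t(\omega)\bigr)\bigr|
=\sin\omega\sqrt{2/s}\,\bigl|\im\bigl(e^{i(\theta-\alpha\omega)}\Phi\bigr)\bigr|
\le\sin\omega\sqrt{2/s}\,\bigl(|\theta-\alpha\omega|\,|\Phi_0|+|\Phi_1|\bigr).
\]
In $\bigoplus_tE_t$, the two terms on the right have squared norms
\[
\frac{\sin^2\omega}{\omega^2}\Bigl(\theta^2+\frac{\omega^2}3\Bigr)\le\frac73\theta^2
\qquad\text{and}\qquad
1-\frac{\sin^2\omega}{\omega^2}\le\frac43\theta^2 .
\]
The probability in question is therefore at most
$\frac13(\sqrt7+2)^2\theta^2\le8\theta^2$.
\end{proof}

\begin{thm}\label{thm:upper}
There is a zero-error algorithm, using no information about $p$, such that for
all $V$, $\ket\gamma$ and $L$ with $p>0$,
\begin{equation}\label{eq:main}
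\E T\le\frac\kappa{\sqrt p}+3+O(\sqrt p),
\end{equation}
with an absolute implied constant. It returns the marked object $w_j$ with
probability $|\langle w_j|V\ket\gamma|^2/p$. More generally, for each $r\ge1$
there is such an algorithm with $\|T\|_r\le(\kappa_r+o(1))/\sqrt p$ as $p\to0$.
\end{thm}

\begin{proof}
Repeat the following round until a check succeeds. First measure $V\ket\gamma$
and check the result. If it is unmarked, run the procedure of
Lemma~\ref{lem:proc}, apply $V$, measure, and check the result. The marked
component of each measured state is a multiple of $\ket{e_1}$, which gives the
stated output distribution. If $p=1$ then $T=1$, so assume $p<1$.

Let $T_1$ be the cost of one round, and let $q$ be the probability that the round
fails. Then $q\le(1-p)\min(1,8\theta^2)$. Hence $q=O(p)$, and $1-q$ is bounded
below by a positive absolute constant. For $r=1$ we have $\E X=2\kappa$. Since
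$\sin\omega=2\sqrt{p(1-p)}$,
\[
\E T_1\le1+(1-p)\Bigl(2+\frac{2\kappa}{\sin\omega}\Bigr)\le\frac\kappa{\sqrt p}+3 .
\]
Now $\E T=\E T_1/(1-q)$ gives \eqref{eq:main}.

For general $r$, we have $\|T_1\|_r\le3+2\kappa_r/\sin\omega$ by \eqref{eq:h}.
Round $j$ is reached with probability $q^{j-1}$, independently of its own cost.
Minkowski's inequality gives $\|T\|_r\le\|T_1\|_r/(1-q^{1/r})$, and $q\to0$ as
$p\to0$.
\end{proof}

This theorem concerns queries only. The ancilla operations come from a
compactness argument, and we claim no bound on their gate cost. Section 5 gives
explicit operations at the price of a slightly larger constant.

As an application, consider the minimum-finding algorithm of D\"urr and H{\o}yer
\cite{DuH} on $N$ distinct values. The object with exactly $\ell$ smaller ones
serves as the threshold with probability $1/(\ell+1)$. By \eqref{eq:main}, the
expected number of queries until the threshold is the minimum is at most
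\[
\kappa\sqrt N\sum_{\ell\ge1}\frac1{(\ell+1)\sqrt\ell}+O(\log N)\le1.87\sqrt N+O(\log N),
\]
as the series equals $1.8600\ldots$. The constant reported in \cite{Se} is
$2.1094$.

\section{Lower Bounds for Arbitrary Search Algorithms}

It suffices to prove lower bounds for unstructured search, where $V=I$,
$\ket\gamma$ is the uniform superposition and $p=\ell/N$. The algorithm is now
arbitrary. It may depend on $N$ and use any amount of memory.

Keep all random choices and measurement results coherently in a work register,
except for the decision to stop. The unnormalized state of the branch that has
made $t$ queries and goes on to make another is then
\begin{equation}\label{eq:model}
\psi_t^f=K_tO_fK_{t-1}\cdots K_1O_fK_0\,\psi,\qquad \Pr[T>t]=\|\psi_t^f\|^2 .
\end{equation}
Here the unit vector $\psi$ and the contractions $K_j$ do not depend on $f$. The
query is $O_f=I-2P_f$, where $P_f$ projects onto the states in which the queried
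object is marked and the control qubit is $1$. For a zero-error algorithm, the
vectors $\psi_t^0$ belonging to $f\equiv0$ all have norm one.

We begin with the polynomial method of Beals et al.\ \cite{BBCMW}.

\begin{lem}\label{lem:poly}
Mark each object independently with probability $\sin^2(y/2)$. For a zero-error
algorithm and real $t\ge0$, put $S_t(y)=\Pr[T>t]$. Then $S_t$ is an even
trigonometric polynomial of degree at most $2t$, with $0\le S_t\le1$ and
$S_t(0)=1$.
\end{lem}

\begin{proof}
We may assume that $t$ is an integer. By \eqref{eq:model}, $\|\psi_t^f\|^2$ is a
multilinear polynomial of degree at most $2t$ in the bits $f(w_j)$. Its
expectation is a polynomial of degree at most $2t$ in
$\sin^2(y/2)=(1-\cos y)/2$. At $y=0$ nothing is marked, so the algorithm does not
stop.
\end{proof}

The idea of the next proof is to average $S_t(y)$ along the curves $ty=x$. As an
average over $t$, the result has exponential type $2$ in $x$. As an average over
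$y$, it is monotone in $x$.

\begin{thm}\label{thm:lower}
Let $r\ge1$, and let $1\le\ell_0\le\ell_1\le N$ depend on $N$ in such a way that
$\ell_1/\ell_0\to\infty$. For any sequence of zero-error algorithms,
\[
\liminf_{N\to\infty}\ \max_{\ell_0\le\ell\le\ell_1}\sqrt{\ell/N}\;\|T\|_r\ \ge\ \kappa_r ,
\]
where $\|T\|_r$ is computed for a uniformly random set of $\ell$ marked objects.
If $\ell_1=o(N)$, the algorithm of Theorem~\ref{thm:upper} attains equality.
\end{thm}

\begin{proof}
Suppose that the maximum is at most $C$ along a subsequence. Put
$R=\ell_1/\ell_0$, and define $y_0,y_1\in(0,\pi)$ by
\[
N\sin^2(y_0/2)=\ell_0R^{1/3},\qquad N\sin^2(y_1/2)=\ell_0R^{2/3}.
\]
Since $\ell_0R\le N$, we have $y_1\to0$ and $\Lambda=\log(y_1/y_0)\to\infty$.
Choose $Y\in[y_0,y_1]$ with density $1/(\Lambda y)$, and mark each object
independently with probability $\sin^2(Y/2)$.

Given $Y$, the mean of $\ell$ is at least $R^{1/3}$. By Chebyshev's inequality,
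with probability $1-o(1)$ we have $\ell=(1+o(1))NY^2/4$ and hence
$\ell_0\le\ell\le\ell_1$, uniformly in $Y$. Given $Y$ and $\ell$, the marked set
is uniform. Consequently, for each fixed $M$,
\begin{equation}\label{eq:trunc}
r\int_0^Mx^{r-1}G_N(x)\,dx=\E\min(YT,M)^r\le(2C)^r+o(1),
\end{equation}
where $G_N(x)=\Pr[YT>x]$.

For $x>0$, the substitution $t=x/y$ gives
\[
G_N(x)=\frac1\Lambda\int_{y_0}^{y_1}S_{x/y}(y)\frac{dy}y
=\frac1\Lambda\int_{x/y_1}^{x/y_0}S_t(x/t)\frac{dt}t .
\]
Compare this with
\[
F_N(z)=\frac1\Lambda\int_{1/y_1}^{1/y_0}S_t(z/t)\frac{dt}t,\qquad z\in\C .
\]
The integrands agree at $z=x$ and lie in $[0,1]$, so
\begin{equation}\label{eq:FG}
|F_N(x)-G_N(x)|\le2|\log x|/\Lambda .
\end{equation}
By Lemma~\ref{lem:poly} and fact (1), $F_N$ is entire and even, $F_N(0)=1$, and
$|F_N(z)|\le e^{2|\im z|}$. By Montel's theorem, a subsequence converges locally
uniformly to a function $F$ with the same properties. By \eqref{eq:FG},
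$G_N(x)\to F(x)$ for each $x>0$. Each $G_N$ is nonnegative and nonincreasing, so
$F\in\cF$.

Bounded convergence in \eqref{eq:trunc}, followed by $M\to\infty$, gives
$r\int_0^\infty x^{r-1}F\,dx\le(2C)^r$. By \eqref{eq:kr}, $C\ge\kappa_r$. The
last assertion follows from Theorem~\ref{thm:upper}.
\end{proof}

We turn to known $\ell$. The angle argument of Dohotaru and H{\o}yer \cite{DH}
treats a fixed number of queries. To allow stopping we need a potential that
also accounts for the loss of norm. Define a continuous function on $[-1,1]$ by
\[
\Psi(x)=\begin{cases}0,&x\le0,\\ x^2,&0\le x\le1/\sqrt2,\\
\frac12+\frac\pi4-\arccos x,&1/\sqrt2\le x\le1 .\end{cases}
\]

\begin{lem}\label{lem:pot}
For $0\le\rho\le1$, the function $\alpha\mapsto\Psi(\rho\cos\alpha)$ is Lipschitz
with constant $\rho^2$.
\end{lem}

\begin{proof}
With $x=\rho\cos\alpha$, the derivative has modulus $\Psi'(x)\sqrt{\rho^2-x^2}$.
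For $0\le x\le1/\sqrt2$ this is $2x\sqrt{\rho^2-x^2}\le\rho^2$. For
$1/\sqrt2\le x<1$ it is $\sqrt{(\rho^2-x^2)/(1-x^2)}$, which is at most $\rho^2$
because
\[
\rho^4(1-x^2)-(\rho^2-x^2)=(1-\rho^2)\bigl(x^2(1+\rho^2)-\rho^2\bigr)\ge0 .\qedhere
\]
\end{proof}

\begin{thm}\label{thm:known}
Let $1\le\ell\le N$ and $\theta=\arcsin\sqrt{\ell/N}$. For a uniformly random set
of $\ell$ marked objects, every zero-error algorithm satisfies
\[
\E T\ge\frac{\pi+2}{8\theta}.
\]
\end{thm}

\begin{proof}
Assume $\E T<\infty$. Regard families $(v^f)_f$ of vectors as elements of a real
Hilbert space with inner product $\E_f\re\langle v^f|\tilde v^f\rangle$. The
family $(\psi_t^f)_f$ has norm $\rho_t$, where $\rho_t^2=\Pr[T>t]$. Put
$x_t=\E_f\re\langle\psi_t^0|\psi_t^f\rangle$. Then $x_0=1$ and
$|x_t|\le\rho_t\to0$.

The contraction $K_{t+1}$ preserves the norm of $\psi_t^0$, so
$K_{t+1}^*K_{t+1}\psi_t^0=\psi_t^0$. Therefore
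\[
x_{t+1}=\E_f\re\langle O_f\psi_t^0|\psi_t^f\rangle .
\]
The unit vectors $(\psi_t^0)_f$ and $(O_f\psi_t^0)_f$ have inner product
\[
1-2\,\E_f\|P_f\psi_t^0\|^2\ge1-2\ell/N=\cos2\theta .
\]
By the triangle inequality for angles, $x_t=\rho_t\cos\alpha$ and
$x_{t+1}=\rho_t\cos\alpha'$ for some $\alpha,\alpha'$ with
$|\alpha-\alpha'|\le2\theta$. Lemma~\ref{lem:pot} gives
$\Psi(x_t)-\Psi(x_{t+1})\le2\theta\rho_t^2$. Summing over $t\ge0$ yields
$\frac12+\frac\pi4\le2\theta\,\E T$.
\end{proof}

The loop of Fang and Heunen \cite{FH} shows that this bound is sharp. They do not
charge for the weak measurement, so we check that it needs no additional query.
Let $\theta\le\pi/16$, let $m$ be the integer nearest to $\pi/(8\theta)$, and
prepare $VU^m\ket\gamma$. Put $\eta=\tan((2m-1)\theta)/\tan((2m+1)\theta)$. Apply
$I_L$ controlled by a qubit in a state $\ket\chi$ with
$\langle\chi|\sigma_z\ket\chi=-\eta$, and measure that qubit in a basis
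containing $\ket\chi$. The outcome orthogonal to $\ket\chi$ leaves the register
in $L$, and we stop. The outcome $\ket\chi$ multiplies the marked component by
$-\eta$, and has probability $\cos^2((2m+1)\theta)/\cos^2((2m-1)\theta)$. The
reflection $-VI_\gamma V^{-1}$ then restores $VU^m\ket\gamma$, and we repeat.
Hence
\[
\E T=m+\frac{\cos^2((2m-1)\theta)}{\sin(4m\theta)\sin(2\theta)}
=\frac{\pi+2}{8\theta}+\frac12+O(\theta).
\]
In particular, the optimal expected cost of finding a single object is
$\frac{\pi+2}8\sqrt N+O(1)$.

\section{Explicit Search Algorithm Using Three Ancilla Qubits}

We now give a procedure in closed form. It uses a direction qubit, a memory
qubit, and a third qubit to record a two-outcome measurement. On the memory qubit
define
\[
D=\begin{bmatrix}6&-\sqrt8\\ \sqrt8&0\end{bmatrix},\qquad
\xi=\frac1{\sqrt{753}}\begin{bmatrix}19\\14\sqrt2\end{bmatrix},\qquad
\eta_t=t\,(tI+D)^{-1}.
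\]
Since $D+D^{\mathsf T}=\operatorname{diag}(12,0)$, we have
$\|(tI+D)v\|\ge t\|v\|$, so $\eta_t$ is a contraction. Let $\Pi$ project the
direction qubit onto $(\ket0-i\ket1)/\sqrt2$.

Start from $\ket0\otimes\xi\otimes\ket\gamma$. At step $t=1,2,\dots$, apply
$W_\Pi$ and then measure the two qubits with the operators
\begin{equation}\label{eq:meas}
M_{\rm continue}=\ket0\langle0|\otimes I+\ket1\langle1|\otimes\eta_t,\qquad
M_{\rm stop}=\ket1\langle1|\otimes(I-\eta_t^{\mathsf T}\eta_t)^{1/2}.
\end{equation}
Besides one application of $U$, a step needs two controlled applications of
$I_\gamma$ and a bounded number of gates on the three ancilla qubits.

Let $\tau$ be the stopping step. Define $A_t,B_t\in\R^2$ by $A_0=\xi$, $B_0=0$
and
\begin{equation}\label{eq:rec}
A_{t+1}=A_t\cos\omega-\eta_tB_t\sin\omega,\qquad
B_{t+1}=A_t\sin\omega+\eta_tB_t\cos\omega .
\end{equation}

\begin{lem}\label{lem:AB}
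For $0<p<1$ and $t\ge1$ we have $\Pr[\tau\ge t]=\|A_t\|^2+\|B_t\|^2$. After the
procedure stops, applying $V$ and measuring gives an unmarked object with
probability $p$.
\end{lem}

\begin{proof}
By \eqref{eq:rot}, $\ket\gamma=(\ket{u_+}+\ket{u_-})/\sqrt2$, where the
$\ket{u_\pm}$ are orthonormal and $U\ket{u_\pm}=e^{\pm i\omega}\ket{u_\pm}$. On
$\ket{u_\pm}$, the operator $W_\Pi$ rotates the direction qubit through the angle
$\pm\omega$. So the ancilla vector attached to $\ket{u_\pm}$ just before the
$t$-th measurement is $\ket0A_t\pm\ket1B_t$. This proves the first claim. On
stopping, the register is in the state $(\ket{u_+}-\ket{u_-})/\sqrt2$, which is
orthogonal to $\ket\gamma$. Up to a phase, $V$ maps it to
$-\sin\theta\ket{e_0}+\cos\theta\ket{e_1}$.
\end{proof}

\begin{thm}\label{thm:expl}
Use this procedure in the rounds of Theorem~\ref{thm:upper}. The resulting
zero-error algorithm needs no information about $p$ and satisfies
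\[
\lim_{p\to0}\sqrt p\;\E T=\frac{561\pi}{1757}=1.00309\ldots .
\]
\end{thm}

\begin{proof}
The matrix $D$ has eigenvectors $v_1=(1,\sqrt2)^{\mathsf T}$ and
$v_2=(1,1/\sqrt2)^{\mathsf T}$, with $Dv_\lambda=2\lambda v_\lambda$, and
$\xi=(9v_1+10v_2)/\sqrt{753}$. Along $v_\lambda$, \eqref{eq:rec} is a scalar
recursion with $\eta_t=t/(t+2\lambda)$. Let $(a_t,\beta_t)$ be its solution
starting from $(1,0)$. Inverting the rotation gives
$\beta_t\sin\omega=a_{t-1}-a_t\cos\omega$, and hence
\[
(t+2\lambda)a_{t+1}=2(t+\lambda)a_t\cos\omega-t\,a_{t-1}.
\]
This is the recurrence of the Gegenbauer polynomials $R_t^\lambda$, normalized by
$R_t^\lambda(1)=1$. They satisfy \cite[\S4.7]{Sz}
\[
(1-z^2)(R_t^\lambda)'=t\,(R_{t-1}^\lambda-zR_t^\lambda),\qquad
(R_t^\lambda)'=\frac{t(t+2\lambda)}{2\lambda+1}R_{t-1}^{\lambda+1}.
\]
Therefore
\[
a_t=R_t^\lambda(\cos\omega),\qquad
\beta_t=\frac{t+2\lambda}{2\lambda+1}\,\sin\omega\;R_{t-1}^{\lambda+1}(\cos\omega).
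\]

We use two standard estimates \cite[Theorems 7.32.2 and 8.1.1]{Sz}. First,
$R_t^\lambda(\cos\omega)=O((t\omega)^{-\lambda})$ for $0<\omega\le\pi/2$. Second,
as $\omega\to0$ and $t\omega\to x>0$, the value $R_t^\lambda(\cos\omega)$ tends
to $j_0(x)$, $3j_1(x)/x$ and $15j_2(x)/x^2$ for $\lambda=1,2,3$ respectively,
where the $j_n$ are the spherical Bessel functions. The first estimate gives
$\Pr[\tau\ge t]=O(\min(1,(t\omega)^{-2}))$. By the second and dominated
convergence,
\[
\omega\,\E\tau\to\int_0^\infty F(x)\,dx,\qquad F=\|A\|^2+\|B\|^2,
\]
where
\[
A(x)=\frac{9j_0v_1+30(j_1/x)v_2}{\sqrt{753}},\qquad
B(x)=\frac{9j_1v_1+30(j_2/x)v_2}{\sqrt{753}} .
\]
The Bessel recurrences give $A'=-B$, $B'=A-DB/x$ and $5j_2/x=j_1+j_3$. Thus
\[
-xF'(x)=B^{\mathsf T}(D+D^{\mathsf T})B=\frac{12}{753}\,(15j_1+6j_3)^2 .
\]
Now $\int_0^\infty j_n^2\,dx=\pi/(4n+2)$ and $\int_0^\infty j_1j_3\,dx=0$, so an
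integration by parts yields
\[
\int_0^\infty F\,dx=\frac{12}{753}\Bigl(\frac{225\pi}6+\frac{36\pi}{14}\Bigr)
=\frac{1122\pi}{1757}.
\]
Finally, $\omega\sim2\sqrt p$, and a round fails with probability at most $p$ by
Lemma~\ref{lem:AB}. Hence $\E T\sim\E\tau$.
\end{proof}

Geometrically, the direction qubit follows the rotation \eqref{eq:rot}, and
\eqref{eq:meas} damps the component that corresponds to $\ket{e_1}$. With a
scalar in place of $D$, the limiting equations for $A$ and $B$ are those of
\cite{FH}. For example, $D=2$ gives their value $\pi/3$ at $b=4$. The improvement
comes from the memory qubit, which lets two damping rates interfere. By
\eqref{eq:kappa} and Theorem~\ref{thm:lower}, this one extra qubit already brings
the expected number of queries to within $0.2\%$ of the best that any quantum
algorithm can achieve.

\end{document}
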